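\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Cay}{Cay}
\DeclareMathOperator{\Unif}{Unif}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\kS}{\mathfrak S}
\newcommand{\kA}{\mathfrak A}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\tv}[1]{\left\|#1\right\|_{\mathrm{TV}}}

\title{The product condition does not imply cutoff\\ on cubic Cayley graphs of symmetric groups}
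\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct cubic Cayley graphs of the symmetric groups on which the lazy simple random walk has a mixing time of larger order than its relaxation time, but has no total variation cutoff, and not even a pre-cutoff. Peres' product condition therefore does not characterize cutoff on vertex-transitive graphs of bounded degree. A linear version of the construction gives Cayley graphs of degree $8$ without pre-cutoff for which the ratio of the two times is a positive power of the mixing time.
\end{abstract}

\tableofcontents

\section{Introduction}

The cutoff phenomenon was discovered on symmetric groups \cite{DS81}, and it is now established there for wide families of conjugacy classes \cite{BS19,OTTT25,Tey26}. A central aim of the theory, since \cite{AD86,Dia96}, has been to find a general reason for it. The main candidate is the \emph{product condition} of Peres \cite{Per04}, which asks that the relaxation time be negligible compared with the mixing time. This condition is necessary for cutoff. It is known not to be sufficient for graphs of bounded degree without symmetry, nor for random walks on groups with unboundedly many generators. The case left open is that of vertex-transitive graphs of bounded degree. We show that the condition is not sufficient there either, already for symmetric groups with two generators.

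\subsection{Main results}

Let $G$ be a finite group and $S$ a symmetric generating set. The lazy simple random walk on $\Cay(G,S)$ has step distribution $\mu=\frac12\delta_{\Id}+\frac12\Unif_S$. We set
\[
d(t)=\tv{\mu^{*t}-\Unif_G},\qquad \tmix(\varepsilon)=\min\{t: d(t)\le\varepsilon\},\qquad \tmix=\tmix(1/4),
\]
and we let $\trel$ be the inverse of the spectral gap. A sequence of walks satisfies the \emph{product condition} if $\trel=o(\tmix)$. It has a \emph{cutoff} if $\tmix(\varepsilon)/\tmix(1-\varepsilon)\to1$ for each $\varepsilon\in(0,1/2)$. It has a \emph{pre-cutoff} if the upper limit of this ratio is bounded by a constant independent of $\varepsilon$.

\subsubsection{Symmetric groups}

\begin{theorem}\label{thm:main}
For every large $n$, the symmetric group $\kS_n$ is generated by a permutation $x$ and an involution $y$ such that the cubic graphs $\Cay(\kS_n,\{x,x^{-1},y\})$ satisfy the product condition and have no pre-cutoff. The same holds for the alternating groups $\kA_n$.
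\end{theorem}

The degree is optimal, since connected graphs of degree $2$ are cycles, which do not satisfy the product condition. Theorem \ref{thm:main} comes from bounds on the whole curve $d(t)$. For a standard Brownian motion $B$ and $s>0$, set
\[
a(s)=\bbP\Big(\max_{[0,s/3]}|B|<\tfrac14\Big),\qquad
b(s)=1-\bbP\Big(\max_{[0,s/36]}B-\min_{[0,s/36]}B>1\Big)^6 .
\]
Both functions take values in $(0,1)$, tend to $1$ as $s\to0$, and tend to $0$ as $s\to\infty$.

\begin{theorem}\label{thm:quant}
Let $G_n\in\{\kS_n,\kA_n\}$, and let $\omega_n\to\infty$ with $\omega_n\le\ln n$. For $n$ large, $G_n$ is generated by a permutation $x$ and an involution $y$ such that the walk on $\Cay(G_n,\{x,x^{-1},y\})$ has the following properties.
\begin{enumerate}
\item[(a)] We have $\trel\asymp n^{3/2}$.
\item[(b)] For every fixed $s>0$ and all integers $t\sim s\,\omega_n n^{3/2}$,
\[
a(s)-\frac{8s\,\omega_n}{\ln n}-o(1)\;\le\; d(t)\;\le\; b(s)+o(1).
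\]
\end{enumerate}
In particular $\tmix/\trel\asymp\omega_n$.
\end{theorem}

Olesker-Taylor, Teyssier and Th\'evenin \cite{OTTT25} proved that conjugacy classes with a positive proportion of fixed points have a cutoff in total variation and in $L^2$, at the same time. For random transpositions, the ratio $\tmix/\trel$ is of order $\ln n$. Without conjugacy invariance, even a ratio of this order does not give a total variation cutoff.

\begin{corollary}\label{cor:L2}
There are cubic Cayley graphs of $\kS_n$ with $\tmix/\trel\asymp\ln n$ that have an $L^2$ cutoff but no total variation cutoff.
\end{corollary}

\subsubsection{Polynomially small relaxation times}

One could hope to repair the criterion by asking $\tmix/\trel$ to grow faster, for instance faster than every power of $\ln\tmix$. This fails as well.

\begin{theorem}\label{thm:poly}
There exist $c>0$ and a sequence of connected Cayley graphs of degree $8$ with $\tmix\to\infty$ and $\trel\le\tmix^{\,1-c}$ that have no pre-cutoff.
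\end{theorem}

Our graphs are not expanders. Peres' conjecture that vertex-transitive \emph{expanders} have a cutoff (see \cite{LP16}) is not settled here. Theorem \ref{thm:poly} shows that a proof of it must use more than a small polynomial separation between $\trel$ and $\tmix$.

\subsection{Additional background and related results}

For reversible chains, the product condition is necessary for pre-cutoff \cite[Chapter 18]{LP17}, and it is sufficient for cutoff in $L^p$ when $p>1$ \cite{CS08}. In total variation it is sufficient for birth and death chains \cite{DLP10} and for walks on trees \cite{BHP17}. Salez \cite{Sal24} proved that a stronger version is sufficient under non-negative curvature. Cutoff is also known for Ramanujan graphs \cite{LP16}. For recent results on abelian groups, nilpotent groups and random generating sets, see \cite{BHS26,HHS26,Zhu26}.

The closest earlier results are two families of counterexamples. The first goes back to Aldous (see \cite{CS08,LP17}). It uses a special starting point from which the chain chooses between a fast route and a slow route. Lubetzky and Sly \cite{LS11} realized this on cubic expanders, which are far from transitive. The second is due to Pak (see \cite{CS08,LP17}), who modifies a walk by adding a rare jump to a uniform element. This preserves transitivity, but the step distribution has full support. To our knowledge, no example was both transitive and of bounded degree.

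Lamplighter walks on cycles have no cutoff, because the range of a walk on $\bbZ$ is not concentrated, but they violate the product condition \cite{PR04}. We use the same source of randomness. Hermon and Kozma \cite{HK} used walks on symmetric groups to transfer another pathology, the sensitivity of mixing times, to Cayley graphs. Their graphs have unbounded degree.

\subsection{General strategy}

We first describe the mechanism informally. A rare trap built into a Cayley graph is copied everywhere by symmetry, and many independent copies tend to restore cutoff. We therefore need a random event that affects all the copies at once.

Most cards of our deck lie in a reservoir, which is mixed quickly by the expanding generators of Kassabov \cite{Kas07}. The others lie on a circular belt of length $H\ell$, where $\ell\approx n^{3/4}$ and $H\approx\sqrt{\omega_n}$. The generator $x$ rotates the belt, so all the cards on it follow the same random walk. There are two ways to leave the belt.
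\begin{itemize}
\item Each time a card travels a distance $\ell$, it is diverted to the reservoir with constant probability. This makes the relaxation time of order $\ell^2$. However, these diversions are independent for $\ell$ different cards, so some cards avoid them for a time of order $\ell^2\ln n$.
\item One exit cannot be avoided. Every card has met the reservoir once the belt has made a full turn.
\end{itemize}
The mixing time is then governed by the time needed for a few full turns. This time is of order $H^2\ell^2$, it is common to all the cards, and it is not concentrated.

Section \ref{s:generators} constructs $x$ and $y$, and Section \ref{s:card} studies a single card. Section \ref{s:upper} passes from one card to the whole deck by a form of path coupling \cite{BD97}. Section \ref{s:lower} proves the lower bound and the results on $\kS_n$. In Section \ref{s:linear} we replace cards by vectors. There are then exponentially many of them, which gives Theorem \ref{thm:poly}.

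\subsection{Notation}

The letters $C$ and $c$ denote positive absolute constants, whose values may change. For a signed measure $\eta$ on a group, $\tv\eta$ is half of its $\ell^1$ norm. The convolution $\eta*\eta'$ is the law of $gg'$ for independent $g\sim\eta$ and $g'\sim\eta'$. The group of even permutations supported in a set $A$ is denoted by $\kA(A)$.

If $v$ is a vector in a unitary representation and $\Sigma$ is a subset of the group, we write
\[
\Delta_v(\Sigma)=\max_{g\in\Sigma}\|gv-v\|.
\]
If $g$ is a product of $k$ elements of $\Sigma\cup\Sigma^{-1}$, then $\|gv-v\|\le k\Delta_v(\Sigma)$. If $K$ is a subgroup and $\Pi_K$ is the average over $K$, then $\|v-\Pi_Kv\|\le\Delta_v(K)\le2\|v-\Pi_Kv\|$.

\section{Preliminaries}

\subsection{Almost invariant vectors}

We use the expansion of alternating groups in its standard formulation by Kazhdan constants.

\begin{theorem}[Kassabov \cite{Kas07}]\label{thm:kassabov}
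There are constants $k_0,C_0$ such that, for every large $M$, the group $\kA_M$ has a generating set $\Sigma$ of size at most $k_0$ satisfying $\Delta_v(\kA_M)\le C_0\Delta_v(\Sigma)$ for every vector $v$ of every unitary representation.
\end{theorem}

\begin{lemma}\label{lem:squares}
Let $r=3k_0$. For every large $M$ there are $g_1,\dots,g_{2r}\in\kS_M$ with $g_i^2=\Id$ such that, for every vector $v$ of every unitary representation of $\kA_M$,
\[
\Delta_v(\kA_M)\le 3C_0\,\Delta_v\big(\{(g_{2i-1}g_{2i})^2:1\le i\le r\}\big).
\]
\end{lemma}

\begin{proof}
Every even permutation is a commutator in $\kS_M$ \cite{Ore51}. A commutator is a product of three squares, since $fgf^{-1}g^{-1}=(fg)^2(g^{-1}f^{-1}g)^2g^{-2}$. Finally, every permutation is a product of two permutations of order at most $2$, because a rotation of a polygon is a product of two reflections. We apply this to the elements of the set $\Sigma$ of Theorem \ref{thm:kassabov}.
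\end{proof}

\begin{lemma}\label{lem:glue}
Let $\alpha>0$, and let $A,A'$ be finite sets with $|A\cap A'|\ge\max(12,\alpha|A\cup A'|)$. Every element of $\kA(A\cup A')$ is a product of at most $3\lceil12/\alpha\rceil$ elements of $\kA(A)\cup\kA(A')$.
\end{lemma}

\begin{proof}
An element of $\kA(A\cup A')$ is a product of at most $|A\cup A'|$ three-cycles. We group them in packets of at most $\lfloor|A\cap A'|/6\rfloor$, which gives at most $\lceil12/\alpha\rceil$ packets. Let $g$ be the product of a packet. Its support $Z$ has at most $|A\cap A'|/2\le|A'|-2$ points, so some $f\in\kA(A')$ maps $Z\cap A'$ into $A\cap A'$. Then $fgf^{-1}\in\kA(A)$.
\end{proof}

\subsection{Entropy increments}

The next lemma is a quantitative form of a classical argument of \cite{KV83}.

\begin{lemma}\label{lem:entropy}
Let $\mu$ be a probability measure on a finite group $G$. Assume that its support $\Sigma$ contains $\Id$ and that $\mu\ge1/6$ on $\Sigma$. For every $t\ge1$ there is $t'<t$ such that the vector $\psi=\sqrt{\mu^{*t'}}$ of the left regular representation satisfies $\Delta_\psi(\Sigma)\le5\sqrt{\ln|G|/t}$.
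\end{lemma}

\begin{proof}
The Shannon entropy of $\mu^{*(u+1)}$ exceeds that of $\mu^{*u}$ by
\[
\sum_{g\in\Sigma}\mu(g)\,\mathrm{KL}\big(\delta_g*\mu^{*u}\,\big|\,\mu^{*(u+1)}\big),
\]
where $\mathrm{KL}$ is the relative entropy. These increments sum to at most $\ln|G|$, so one of them, for some $u=t'<t$, is at most $\ln|G|/t$. Since $\mathrm{KL}(p|p')\ge\|\sqrt p-\sqrt{p'}\|_2^2$, each $g\psi$ with $g\in\Sigma$ is within $\sqrt{6\ln|G|/t}$ of $\sqrt{\mu^{*(t'+1)}}$. This includes $g=\Id$, and the triangle inequality concludes.
\end{proof}

\subsection{Crossings of a lattice}

Let $(\Phi_t)$ be a walk on $\bbZ$ started at $0$, with i.i.d.\ symmetric steps in $\{-1,0,1\}$ of variance $\sigma^2$. Let $\mathcal L$ be a coset of $h\bbZ$. The \emph{crossing times} of $\mathcal L$ are defined as follows: $\tau_1$ is the first time at which the walk is in $\mathcal L$, and $\tau_{i+1}$ is the first time after $\tau_i$ at which it is in $\mathcal L\setminus\{\Phi_{\tau_i}\}$.

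\begin{lemma}\label{lem:cross}
The expected number of crossing times in $[0,t]$ is at most $1+\sigma^2t/h^2$.
\end{lemma}

\begin{proof}
The martingale increments $\Phi_{\tau_{i+1}\wedge t}-\Phi_{\tau_i\wedge t}$ are orthogonal, so their second moments sum to at most $\sigma^2t$. The $i$-th one equals $\pm h$ when $\tau_{i+1}\le t$.
\end{proof}

\section{The generators}\label{s:generators}

In Sections \ref{s:generators} to \ref{s:lower}, $G_n$ and $\omega_n$ are as in Theorem \ref{thm:quant}, and $n$ is large.

\subsection{The construction}

Let $r$ be as in Lemma \ref{lem:squares}. Set $d_i=2^i$ for $1\le i\le2r+4$, and fix a prime $q>2^{2r+5}$. These are absolute constants. Choose $H\in\{\lceil\sqrt{\omega_n}\rceil,\lceil\sqrt{\omega_n}\rceil+1\}$ not divisible by $q$. Let $\ell$ be the least even integer such that $\ell\ge n^{3/4}$ and $2H\ell\equiv n\pmod q$, and set
\[
L=H\ell,\qquad M=(n-2L)/q .
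\]
Then $\ell\sim n^{3/4}$, $L^2\sim\omega_nn^{3/2}$ and $M\asymp n$.

Our permutations act on $n$ \emph{sites}, of two kinds.
\begin{itemize}
\item The \emph{belt} consists of the sites $(p,i)$, with \emph{position} $p\in\bbZ/L\bbZ$ and \emph{track} $i\in\{0,1\}$.
\item For $d\in\bbZ/q\bbZ$, the \emph{layer} $\Omega_d$ consists of the sites $\langle j,d\rangle$ with $1\le j\le M$.
\end{itemize}
The \emph{ports} are the $H$ sites $(p,1)$ with $p\equiv\ell/2\pmod\ell$, together with the single site $(\ell/2,0)$. See Figure \ref{fig:belt}. The \emph{reservoir} $R$ is the union of the layers and the ports.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=0.85]
\draw[thick] (-0.5,1)--(12.5,1);
\draw[thick] (-0.5,0)--(12.5,0);
\foreach \i in {0,3,6,9,12} \draw[<->] (\i,0.07)--(\i,0.93);
\foreach \i in {1.5,4.5,7.5,10.5} \fill (\i,0) circle (3pt);
\fill (1.5,1) circle (3pt);
\node[left] at (-0.6,1) {track $0$};
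\node[left] at (-0.6,0) {track $1$};
\node[below] at (0,-0.1) {$0$};
\node[below] at (1.5,-0.1) {$\ell/2$};
\node[below] at (3,-0.1) {$\ell$};
\node[below] at (6,-0.1) {$2\ell$};
\node[below] at (12,-0.1) {$L\equiv0$};
\end{tikzpicture}
\caption{The belt for $H=4$. The generator $x$ shifts both tracks to the right. The generator $y$ exchanges the tracks along the arrows, and exchanges the ports (dots) with sites of a layer.}
\label{fig:belt}
\end{figure}

We define $x$ by $x(p,i)=(p+1,i)$ and $x\langle j,d\rangle=\langle j,d+1\rangle$. It is even, since it has two cycles of length $L$ and its other cycles have odd length $q$. We define $y$ as the product of the following permutations, which have disjoint supports.
\begin{enumerate}
\item[(1)] The exchange of $(p,0)$ and $(p,1)$, for each $p\equiv0\pmod\ell$.
\item[(2)] For $1\le i\le2r$, the permutation $g_i$ of Lemma \ref{lem:squares}, acting on $\Omega_{d_i}$.
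\item[(3)] The exchange of $\langle j,d_{2r+1}\rangle$ and $\langle j,d_{2r+2}\rangle$, for each $j\le M/2$.
\item[(4)] The exchange of the $H+1$ ports with $H+1$ distinct sites of $\Omega_{d_{2r+3}}$.
\item[(5)] A transposition of $\Omega_{d_{2r+4}}$ or the identity, chosen so that $y$ is odd if $G_n=\kS_n$, and even if $G_n=\kA_n$.
\end{enumerate}
Then $y$ is an involution and $x,y\in G_n$. The step distribution is
\[
\mu=\tfrac12\delta_{\Id}+\tfrac16(\delta_x+\delta_{x^{-1}}+\delta_y).
\]
That $x$ and $y$ generate $G_n$ will follow from Proposition \ref{prop:gap}.

Storing several generators in one, at places with distinct differences, is an old device \cite{NN59}. Kassabov's generators were recently reduced to two in \cite{Cub26}. We need a reduction that is compatible with the belt, and we prove it directly.

\subsection{The reservoir is mixed quickly}

\begin{proposition}\label{prop:reservoir}
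For every vector $v$ of every unitary representation of $G_n$, we have $\Delta_v(\kA(R))\le C\Delta_v(\{x,y\})$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta_v(\{x,y\})$. Fix $1\le i\le r$, and set $j=d_{2i-1}-d_{2i}=-2^{2i-1}$ and $y'=x^jyx^{-j}$. On the belt, $y$ moves only sites with position $\equiv0\pmod{\ell/2}$, and $y'$ moves only sites with position $\equiv j\pmod{\ell/2}$. These are disjoint sets. Among the layers, $y$ moves sites only in the $\Omega_{d_k}$, and $y'$ only in the $\Omega_{d_k+j}$. By the choice of $q$, the congruence $d_k\equiv d_{k'}+j\pmod q$ forces $(k,k')=(2i-1,2i)$.

Hence the supports of $y$ and $y'$ meet only in $\Omega_{d_{2i-1}}$. Both preserve this layer, on which they act as $g_{2i-1}$ and $g_{2i}$. So $(yy')^2$ acts as $(g_{2i-1}g_{2i})^2$ on this layer and fixes every other site. Conjugating by powers of $x$, we obtain the same permutation on any layer, as a word of bounded length in $x$ and $y$. Lemma \ref{lem:squares} gives $\Delta_v(\kA(\Omega_d))\le C\Delta$ for every $d$.

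It follows by conjugation that $\Delta_v(\kA(A))\le C\Delta$ whenever $A$ is one of the $2q+1$ sets
\[
\Omega_d\quad(d\in\bbZ/q\bbZ),\qquad x^ky(\Omega_{d_{2r+1}})\quad(0\le k<q),\qquad y(\Omega_{d_{2r+3}}).
\]
The union of these sets is $R$. The set $x^ky(\Omega_{d_{2r+1}})$ contains at least $M/3$ sites of each of the layers with indices $d_{2r+1}+k$ and $d_{2r+2}+k$. Since $q$ is prime, these sets link all the layers. The last set contains at least $M/3$ sites of a layer. We can therefore order the sets so that each one meets the union of the previous ones in at least $M/3$ sites. We conclude by applying Lemma \ref{lem:glue} $2q$ times, with $\alpha=1/(3q+3)$.
\end{proof}

Set $\nu_R=\Unif_{\kA(R)}$. In a unitary representation, let $Q$ and $\Pi$ be the operators associated with $\mu$ and $\nu_R$. The spectrum of $Q$ lies in $[0,1]$, and $\langle(1-Q)v,v\rangle=\frac16\|xv-v\|^2+\frac1{12}\|yv-v\|^2$. Proposition \ref{prop:reservoir} thus gives
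\begin{equation}\label{eq:poincare}
\|v-\Pi v\|^2\le C\langle(1-Q)v,v\rangle .
\end{equation}
It also allows us to insert a perfect shuffle of the reservoir in the walk, at a small cost.

\begin{lemma}\label{lem:insert}
If $t\ge\ell^2$, then $\tv{\mu^{*t}-\nu_R*\mu^{*t}}\le n^{-1/5}$.
\end{lemma}

\begin{proof}
Let $t'$ and $\psi$ be given by Lemma \ref{lem:entropy}, and let $g\in\kA(R)$. Right convolution does not increase total variation, and $\tv{p-p'}\le\|\sqrt p-\sqrt{p'}\|_2$. By Proposition \ref{prop:reservoir},
\[
\tv{\mu^{*t}-\delta_g*\mu^{*t}}\le\tv{\mu^{*t'}-\delta_g*\mu^{*t'}}\le\|g\psi-\psi\|\le C\sqrt{\frac{n\ln n}{n^{3/2}}}\le n^{-1/5}.
\]
It remains to average over $g$.
\end{proof}

\section{The motion of one card}\label{s:card}

Let $X_t=\xi_t\cdots\xi_1$, where the $\xi_i$ are independent with law $\mu$. The card that starts at the site $u$ is at the site $X_t(u)$ at time $t$. We denote by $T_u$ the first time at which it is in $R$.

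We sample the steps in two stages. First, each step is declared to be $x$, $x^{-1}$, a \emph{toss} or \emph{idle}, with probabilities $\frac16,\frac16,\frac13,\frac13$. This sequence is the \emph{schedule}. Then an independent fair coin decides whether each toss is $y$ or $\Id$. Idle steps are $\Id$.

The \emph{clock} $\Phi_t$ is the number of steps $x$ minus the number of steps $x^{-1}$ up to time $t$. It is determined by the schedule, and its steps have variance $1/3$. If $u=(p,i)$, then the card has position $p+\Phi_t$ for all $t\le T_u$.

\begin{lemma}\label{lem:hit}
Let $u$ be any site.
\begin{enumerate}
\item[(a)] We have $\bbP(T_u>324\,\ell^2)\le1/20$.
\item[(b)] If $\max_{[0,t]}\Phi-\min_{[0,t]}\Phi\ge L$, then $T_u\le t$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $u=(p,i)$ is on the belt. Part (b) holds because both sites with position $\ell/2$ are ports.

For (a), let $\tau$ be the first time at which $p+\Phi\in\ell\bbZ$, and let $\tau'$ be the first later time at which $p+\Phi\in\ell/2+\ell\bbZ$. Both $\tau$ and $\tau'-\tau$ have mean at most $3\ell^2/4$, so $\bbP(\tau'>9\ell^2)\le1/6$. Step $\tau+1$ is a toss with probability $1/3$. Hence, with probability at least $1/6$, step $\tau+1$ is a toss and $\tau'\le9\ell^2$.

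Condition on such a schedule and on all the other coins. If the card has not met $R$ by time $\tau$, the remaining coin decides its track at time $\tau'$, and on track $1$ it is then at a port. Thus $\bbP(T_u\le9\ell^2)\ge1/12$ for every $u$. We conclude by the Markov property, since $(11/12)^{36}<1/20$.
\end{proof}

\begin{lemma}\label{lem:stay}
For every site $u$, every $t\ge0$ and every $t'\ge t+\ell^2$,
\[
\bbP\big(T_u\le t,\ X_{t'}(u)\notin R\big)\le n^{-1/5}.
\]
\end{lemma}

\begin{proof}
By the strong Markov property, it suffices to bound $f(u)=\bbP(X_k(u)\notin R)$ for $u\in R$ and $k\ge\ell^2$. We work in the permutation representation on the sites, with the counting measure. Since $\mu$ is symmetric, $f=Q^k\mathbf 1_{R^c}$. We have $|R^c|\le2L$, and $\lambda^{2k}(1-\lambda)\le1/(2k)$ for $\lambda\in[0,1]$. Therefore $\langle(1-Q)f,f\rangle\le L/k$.

For $u\in R$, the number $\Pi f(u)$ is the mean of $f$ over $R$. It is at most $2L/|R|$, because the values of $f$ sum to $|R^c|$. By \eqref{eq:poincare},
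\[
f(u)\le\frac{2L}{|R|}+C\sqrt{\frac L{\ell^2}}=n^{-1/4+o(1)}.\qedhere
\]
\end{proof}

\section{From one card to the whole deck}\label{s:upper}

\subsection{A contraction lemma}

Set $\nu_0=\Unif_{\kA_n}$.

\begin{lemma}\label{lem:contract}
Let $\theta$ be a non-negative measure on $G_n$ such that $\theta\{g:g(u)\notin R\}\le\varepsilon$ for every site $u$. For $J\ge0$, the measure $\eta_J=(\nu_R*\theta)^{*J}$ satisfies
\[
\tv{\eta_J-\eta_J*\nu_0}\le n(3\varepsilon)^J .
\]
\end{lemma}

\begin{proof}
For a measure $\eta$, set $\partial(\eta)=\max_\gamma\tv{\eta-\eta*\delta_\gamma}$, where $\gamma$ ranges over the three-cycles. Every even permutation is a product of at most $n$ three-cycles, so $\tv{\eta-\eta*\nu_0}\le n\,\partial(\eta)$. Since $\partial(\eta_0)=1$, it suffices to prove that $\partial(\eta*\nu_R*\theta)\le3\varepsilon\,\partial(\eta)$ for every $\eta$.

Let $\gamma$ be a three-cycle, and write $\gamma_g=g\gamma g^{-1}$ and $\eta'=\eta*\nu_R$. Then
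\[
\eta'*\theta-\eta'*\theta*\delta_\gamma=\sum_g\theta(g)\,\big(\eta'-\eta'*\delta_{\gamma_g}\big)*\delta_g .
\]
If $g$ maps the three points of the support of $\gamma$ into $R$, then $\gamma_g\in\kA(R)$ and the corresponding term vanishes. The other elements $g$ have total $\theta$-mass at most $3\varepsilon$. For each of them,
\[
\eta'-\eta'*\delta_{\gamma_g}=\sum_h\nu_R(h)\big(\eta-\eta*\delta_{h\gamma_gh^{-1}}\big)*\delta_h
\]
has total variation norm at most $\partial(\eta)$.
\end{proof}

\subsection{The relaxation time}

\begin{proposition}\label{prop:gap}
The permutations $x$ and $y$ generate $G_n$, and $\trel\asymp\ell^2$.
\end{proposition}

\begin{proof}
The $\kA_n$-invariant vectors of $\ell^2(G_n)$ are spanned by the constants and, if $G_n=\kS_n$, by the sign. The sign is then an eigenvector of $Q$ with eigenvalue $2/3$. Let $\mathcal H$ be the orthogonal complement of these vectors, on which $\nu_0$ acts as zero.

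Set $t_1=325\,\ell^2$. By Lemmas \ref{lem:hit}(a) and \ref{lem:stay}, the measure $\theta=\mu^{*t_1}$ satisfies the hypothesis of Lemma \ref{lem:contract} with $\varepsilon=1/10$. So on $\mathcal H$, for every $J$,
\[
\|\Pi Q^{t_1}\Pi\|^J=\|(\Pi Q^{t_1})^J\Pi\|\le2n\,(3/10)^J .
\]
Letting $J\to\infty$ gives $\|\Pi Q^{t_1}\Pi\|\le3/10$ on $\mathcal H$.

Let $v\in\mathcal H$ be a unit eigenvector of $Q$ with eigenvalue $1-\kappa$. By \eqref{eq:poincare}, $\|v-\Pi v\|\le C\sqrt\kappa$, and hence
\[
\tfrac3{10}\ge\langle Q^{t_1}\Pi v,\Pi v\rangle\ge(1-\kappa)^{t_1}-2C\sqrt\kappa\ge1-t_1\kappa-2C\sqrt\kappa .
\]
Therefore $\kappa\ge c/\ell^2$. In particular the eigenvalue $1$ is simple, so $x$ and $y$ generate $G_n$.

For the converse bound, define $f$ on the sites by $f(p,0)=\min(p,\ell/2-p)$ for $0\le p\le\ell/2$, and $f=0$ elsewhere. This function is fixed by $y$, so $\langle(1-Q)f,f\rangle\le C\ell$. After subtracting its mean, its squared norm is at least $c\ell^3$. Thus $\trel\ge c\ell^2$.
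\end{proof}

\subsection{The upper bound in total variation}

\begin{proposition}\label{prop:upper}
If $s>0$ is fixed and $t\sim sL^2$, then $d(t)\le b(s)+o(1)$.
\end{proposition}

\begin{proof}
Set $k=\lfloor t/12\rfloor$. Since $H\to\infty$, we have $k\ge\ell^2$. Let $E$ be the event $\{\max_{[0,k]}\Phi-\min_{[0,k]}\Phi\ge L\}$. By Donsker's theorem, $\bbP(E)^6\to1-b(s)$.

Define $\theta(g)=\bbP(E\cap\{X_{2k}=g\})$. By Lemmas \ref{lem:hit}(b) and \ref{lem:stay}, $\theta$ satisfies the hypothesis of Lemma \ref{lem:contract} with $\varepsilon=n^{-1/5}$. The probability measure $\nu=(\nu_R*\mu^{*2k})^{*6}$ is the sum of $(\nu_R*\theta)^{*6}$ and of a non-negative measure of mass $1-\bbP(E)^6$. Hence
\[
\tv{\nu-\nu*\nu_0}\le n(3n^{-1/5})^6+1-\bbP(E)^6=b(s)+o(1).
\]
By Lemma \ref{lem:insert}, $\tv{\mu^{*12k}-\nu}\le6n^{-1/5}$. Finally, $\nu*\nu_0=\mu^{*12k}*\nu_0$ is within $(2/3)^{12k}$ of $\Unif_{G_n}$. We conclude because $d(t)\le d(12k)$.
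\end{proof}

\section{Surviving cards and absence of cutoff}\label{s:lower}

\subsection{The lower bound in total variation}

Let $I=\{L/2,L/2+1,\dots,L/2+\ell-1\}$. Let $\mathcal T$ be the set of $g\in G_n$ for which there is $j\in\bbZ/L\bbZ$ such that $g(p,0)=(p+j,0)$ for at least ten values $p\in I$. A union bound gives
\begin{equation}\label{eq:test}
\Unif_{G_n}(\mathcal T)\le L\binom{\ell}{10}(n-10)^{-10}=o(1).
\end{equation}

\begin{proposition}\label{prop:lower}
If $s>0$ is fixed and $t\sim sL^2$, then
\[
\bbP(X_t\in\mathcal T)\ge a(s)-\frac{8s\,\omega_n}{\ln n}-o(1).
\]
By \eqref{eq:test}, the same lower bound holds for $d(t)$.
\end{proposition}

\begin{proof}
Let $F=\{\max_{[0,t]}|\Phi|<L/4\}$. By Donsker's theorem, $\bbP(F)\to a(s)$. On $F$, no $p\in I$ satisfies $p+\Phi_k\equiv\ell/2\pmod L$ at a time $k\le t$. So a card starting at $(p,0)$ cannot be carried by the belt to the port of track $0$.

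For $p\in I$, the \emph{tosses of $p$} are those made while $p+\Phi\in\ell\bbZ$. The elements of $I$ are distinct modulo $\ell$, so they have disjoint sets of tosses. Cut $[0,t]$ at the crossing times of $(\ell/2)\bbZ$ by $p+\Phi$, and let $N_p$ be the number of these times. The tosses of $p$ lie in at most $N_p$ of the resulting intervals. We say that $p$ \emph{survives} if, in each interval, an even number of tosses of $p$ give $y$.

Suppose that $F$ holds and that $p$ survives. The card starting at $(p,0)$ can change track only at the tosses of $p$. By induction on the intervals, it is on track $0$ at each time at which its position is $\equiv\ell/2\pmod\ell$, and also at time $t$. So it never meets a port, and $X_t(p,0)=(p+\Phi_t,0)$. It follows that $X_t\in\mathcal T$ whenever $F$ holds and at least ten elements of $I$ survive.

Given the schedule, the elements of $I$ survive independently, and $p$ survives with probability at least $2^{-N_p}$. By Lemma \ref{lem:cross}, $\bbE N_p\le1+\frac43t/\ell^2$. Let $F'$ be the event that $N_p\le\frac14\log_2n$ for at least half of the elements $p\in I$. By Markov's inequality,
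\[
1-\bbP(F')\le\frac{8\,(1+\frac43t/\ell^2)}{\log_2n}\le\frac{8s\,\omega_n}{\ln n}+o(1),
\]
since $\frac43\ln2<1$. Given a schedule in $F\cap F'$, the number of survivors dominates a binomial variable with parameters $\ell/2$ and $n^{-1/4}$. Its mean is at least $\sqrt n/2$, so it is at least $10$ with probability $1-o(1)$.
\end{proof}

\subsection{Proofs of the results on symmetric groups}

\begin{proof}[Proof of Theorem \ref{thm:quant}]
Part (a) is Proposition \ref{prop:gap}. Part (b) follows from Propositions \ref{prop:upper} and \ref{prop:lower}, since $L^2\sim\omega_nn^{3/2}$. Taking $s$ small and then $s$ large in (b) gives $\tmix\asymp\omega_nn^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\omega_n=\sqrt{\ln n}$ in Theorem \ref{thm:quant}. The product condition holds. Let $s>1$, and let $0<\varepsilon<\min(a(s),1-b(1),1/2)$. For $n$ large,
\[
\tmix(1-\varepsilon)\le\omega_nn^{3/2}\qquad\text{and}\qquad\tmix(\varepsilon)\ge s\,\omega_nn^{3/2}.
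\]
Since $s$ is arbitrary, there is no pre-cutoff, even along a subsequence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:L2}]
Take $\omega_n=\frac{a(2)}{32}\ln n$. Then $d(t)\le b(1)+o(1)$ for $t\sim\omega_nn^{3/2}$, while $d(t)\ge a(2)/2-o(1)$ for $t\sim2\omega_nn^{3/2}$. So there is no total variation cutoff.

The $L^2$ cutoff follows from the product condition, as in \cite{CS08}. Indeed, the $L^2$ distance $d_2$ satisfies $d_2\ge2d$ and $d_2(t+k)\le e^{-k/\trel}d_2(t)$. The first time $t_2$ at which $d_2\le1/2$ is therefore at least $\tmix$. Hence $d_2(\lceil(1+\varepsilon)t_2\rceil)\to0$ and $d_2(\lfloor(1-\varepsilon)t_2\rfloor)\to\infty$ for every $\varepsilon\in(0,1)$.
\end{proof}

\begin{remark}
The continuous-time simple random walk at time $t/2$ is the lazy walk after a Poisson number of steps with mean $t$. The upper bound passes to it by convexity. So does the lower bound, because $\mathcal T$ does not depend on $t$. Theorem \ref{thm:main} thus also holds in continuous time.
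\end{remark}

\section{A linear version}\label{s:linear}

We now prove Theorem \ref{thm:poly}. The notation of Sections \ref{s:generators} to \ref{s:lower} is reset, and limits are taken as an integer $H$ tends to infinity.

\subsection{The lamp group}

Set $m=H^4$ and $M=8m^2$. Let
\[
V=Z\oplus R,\qquad Z=\bigoplus_{j\in\bbZ/H\bbZ}Z_j,\qquad Z_j=\bbF_2^{H^3},\qquad R=\bbF_2^M ,
\]
so that $\dim Z=m$. Let $\Lambda=\GL(V)$. When a subspace is spanned by basis vectors, we view its general linear group as the subgroup of $\Lambda$ that fixes the other basis vectors. We use the following elements and subgroups of $\Lambda$.
\begin{itemize}
\item The element $\rho$ fixes $R$ and shifts each block $Z_j$ to $Z_{j+1}$.
\item The group $\Lambda_1\cong\GL_{H^3}(\bbF_2)$ fixes $R$ and acts by the same matrix on every block. It commutes with $\rho$.
\item The group $\Lambda_2$ is $\GL(W)$, where $W$ is spanned by $R$, by $Z_0$, and by the first basis vector of each other block.
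\end{itemize}
We say that $g\in\Lambda$ is \emph{transverse} if $gZ\cap Z=0$ and $gR+R=V$. The set of transverse elements is invariant under multiplication by $\GL(R)$ on both sides.

\begin{lemma}\label{lem:transverse}
Let $\nu,\nu'$ be probability measures on the transverse elements, invariant under $\GL(R)$ on both sides. For every $g\in\Lambda$, we have $\tv{\nu*\delta_g*\nu'-\Unif_\Lambda}\le2^{-m^2}$.
\end{lemma}

\begin{proof}
Let $h$ be transverse and let $k\in\GL(R)\cap h\GL(R)h^{-1}$. Then $k-1$ vanishes on $Z+hZ$, which has codimension $M-m$. It takes values in $R\cap hR$, which has dimension $M-m$. So there are at most $2^{(M-m)^2}$ such elements $k$. Since $|\GL(R)|\ge2^{M^2-2}$, the double coset $\GL(R)h\GL(R)$ has density at least
\[
2^{2M^2-4-(M-m)^2-(M+m)^2}=2^{-2m^2-4}
\]
in $\Lambda$. The densities $f$ of $\nu$ and $f'$ of $\delta_g*\nu'$ with respect to $\Unif_\Lambda$ are therefore at most $2^{2m^2+4}$, and so are their squared $L^2$ norms.

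We use the inequality $\|f*f'-1\|_2\le\|f\|_2\|f'\|_2/\sqrt D$, where $D$ is the least dimension of a non-trivial irreducible representation \cite{Gow08,BNP08}. Here $D\ge2^{M+m-1}-1\ge2^{8m^2}$ by \cite{LS74}, and the result follows.
\end{proof}

\begin{lemma}\label{lem:kazhdan}
For every vector $v$ of every unitary representation of $\Lambda$, we have $\Delta_v(\Lambda)\le C\Delta_v(\Lambda_1\cup\Lambda_2)$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_v(\Lambda_1\cup\Lambda_2)$. Consider the abelian group $U=1+\Hom(Z,R)$, and identify $\Hom(Z,R)$ with $\Hom(\bbF_2^H,R)\otimes(\bbF_2^{H^3})^*$. For a non-zero linear form $\xi$ on $\bbF_2^{H^3}$, let $U_\xi=1+\Hom(\bbF_2^H,R)\otimes\xi$. These subgroups are conjugate under $\Lambda_1$, and one of them lies in $\Lambda_2$. So $\Delta_v(U_\xi)\le3\Delta$ for all $\xi$.

A non-trivial character of $U$ is trivial on $U_\xi$ only when $\xi$ lies in a proper subspace, hence for at most half of the $\xi$. Decomposing $v$ along the characters of $U$ gives
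\[
\|v-\Pi_Uv\|^2\le2\max_\xi\|v-\Pi_{U_\xi}v\|^2\le18\Delta^2 .
\]
The same holds for the transposed group $U^{\mathsf T}$.

Let $w$ exchange the basis of $Z$ with $m$ basis vectors of $R$. Then $w$ is transverse, and it is a product of three elements of $U\cup U^{\mathsf T}$. The double coset $\mathcal D=\GL(R)w\GL(R)$ therefore satisfies $\Delta_v(\mathcal D)\le C\Delta$. By Lemma \ref{lem:transverse}, $\mathcal D^2$ covers more than half of $\Lambda$, so $\mathcal D^4=\Lambda$.
\end{proof}

\subsection{The graph and its relaxation time}

The group $\GL_k(\bbF_2)$ is generated by a cyclic shift of the basis, its inverse, and an elementary transvection between consecutive basis vectors. Its diameter is $O(k^5)$ for these generators. Indeed, each elementary matrix has length $O(k^3)$, by conjugations and $\lceil\log_2k\rceil$ nested commutators, and Gaussian elimination uses $O(k^2)$ of them. We take these three generators in $\Lambda_1$ and in $\Lambda_2$. By the diameter bound on the spectral gap \cite{DSC93}, there is an absolute integer $A$ with the following two properties.
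\begin{itemize}
\item Both $\Lambda_1$ and $\Lambda_2$ have diameter at most $H^A$.
\item After at least $H^A$ steps, the lazy walk on $\Lambda_2$ is within $2^{-H}$ of uniform in total variation.
\end{itemize}
We set $\ell=4H^{2A+6}$.

A vertex of our graph consists of a position $p\in\bbZ/\ell\bbZ$ and of lamps $X^{(z)}\in\Lambda$ for $z\in\bbZ/\ell\bbZ$. There are eight moves, in which all multiplications are on the left.
\begin{itemize}
\item Multiply lamp $p$ by $\rho$ and then increase $p$ by $1$, or make the inverse move.
\item Multiply lamp $p$ by one of the three generators of $\Lambda_1$.
\item Multiply lamp $p+\ell/2$ by one of the three generators of $\Lambda_2$.
\end{itemize}
These moves commute with the simply transitive action of $\Lambda\wr\bbZ/\ell\bbZ$ by translations and by right multiplications of the lamps. They thus define a Cayley graph of degree $8$ of this group.

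\begin{proposition}\label{prop:lineargap}
This graph is connected, and its lazy walk satisfies $\trel\le C\ell^2$.
\end{proposition}

\begin{proof}
Let $\Pi_z$ denote averaging over lamp $z$. These projections commute with each other and with the transition operator $Q$. Functions fixed by all of them depend only on $p$, and on such functions $Q$ is a lazy walk on a cycle of length $\ell$. By translation invariance, it remains to prove that $\|f\|^2\le C\ell^2\mathcal E$ when $\Pi_0f=0$, where $\mathcal E=\langle(1-Q)f,f\rangle$.

Let $f_p$ be the restriction of $f$ to position $p$, viewed as a function of the lamps. Then $\sum_p\|T_pf_{p+1}-f_p\|^2\le C\mathcal E$, where $T_p$ is a unitary operator acting only on lamp $p$. Put $v=f_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:transport}
\max_p\|f_p\|\le\|v\|+C\sqrt{\ell\mathcal E}\qquad\text{and}\qquad\|f_{-\ell/2}-Tv\|\le C\sqrt{\ell\mathcal E},
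\end{equation}
where $T=T_{-\ell/2}\cdots T_{-1}$ does not act on lamp $0$.

Let $\Lambda$ act on lamp $0$ by left multiplication. This action commutes with $T$. The generators of $\Lambda_1$ move $f_0$ by at most $C\sqrt{\mathcal E}$, and those of $\Lambda_2$ move $f_{-\ell/2}$ by at most $C\sqrt{\mathcal E}$. Since $H^A\le\sqrt\ell$, the diameter bound and \eqref{eq:transport} give $\Delta_v(\Lambda_1\cup\Lambda_2)\le C\sqrt{\ell\mathcal E}$. As $\Pi_0v=0$, Lemma \ref{lem:kazhdan} gives $\|v\|\le\Delta_v(\Lambda)\le C\sqrt{\ell\mathcal E}$. Summing the square of the first inequality of \eqref{eq:transport} over $p$ concludes the proof.
\end{proof}

\subsection{Bounds in total variation}

We start the walk at position $0$, with all lamps equal to $\Id$. Let $\Phi_t\in\bbZ$ be the lifted position. Its steps have variance $1/8$. We declare each step to be a \emph{$\Lambda_2$-step} with probability $3/8$, in which case lamp $p+\ell/2$ makes one step of the lazy walk on $\Lambda_2$. With probability $1/8$ the position moves. The other steps are idle or use a generator of $\Lambda_1$. The \emph{schedule} records these types and the directions of the moves. Given the schedule, the lamps are independent.

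Fix $0\le z<\ell$. A \emph{sojourn} of lamp $z$ starts when $\Phi-z$ reaches a point $j\ell-\ell/2$, and ends when $\Phi-z$ next reaches $\ell\bbZ$. Its \emph{level} is $j$. The next sojourn starts at the next visit to $\ell/2+\ell\bbZ$. If the successive levels are $j_1,j_2,\dots$, then the lamp is a product
\begin{equation}\label{eq:lamp}
\cdots b_2h_2b_1h_1b_0,\qquad h_i\in\Lambda_2,\qquad b_i\in\rho^{\,j_{i+1}-j_i}\Lambda_1 ,
\end{equation}
with $j_0=0$. Here $h_i$ is the product of the $\Lambda_2$-steps applied to this lamp during the $i$-th sojourn, and the last factor may be incomplete. The factors are independent given the schedule.

Fix $s>0$ and let $t\sim sH^2\ell^2$. Between the starts of two sojourns of a lamp, $\Phi$ has a crossing time of $(\ell/4)\bbZ$. By Lemma \ref{lem:cross}, the expected number of such times in $[0,t]$ is $O(H^2)$. Hence, with probability $1-o(1)$,
\begin{equation}\label{eq:few}
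\text{every lamp has fewer than $H^3$ sojourns up to time $t$.}
\end{equation}

\begin{proposition}\label{prop:linearTV}
For every fixed $s>0$ and $t\sim sH^2\ell^2$,
\[
\bbP\Big(\max_{[0,s/8]}|B|<\tfrac14\Big)-o(1)\le d(t)\le\bbP\Big(\max_{[0,s/8]}B<5\Big)+o(1).
\]
\end{proposition}

\begin{proof}
\emph{Lower bound.} Suppose that \eqref{eq:few} holds and that $\max_{[0,t]}|\Phi|<H\ell/4$. All the levels of lamp $0$ are then at most $H/4+1$ in absolute value, so the shifts in \eqref{eq:lamp} never carry the block $Z_{\lfloor H/2\rfloor}$ to $Z_0$. Each $h_i$ fixes pointwise a hyperplane of every block other than $Z_0$. There are fewer than $H^3$ such factors, so some non-zero vector of $Z_{\lfloor H/2\rfloor}$ has its successive images in all these hyperplanes. Its final image lies in $Z$, and thus $X^{(0)}Z\cap Z\ne0$. Under the uniform measure, this event has probability at most $2^{2m}/(2^{M+m}-1)=o(1)$. Donsker's theorem gives the lower bound.

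\emph{Upper bound.} A completed sojourn is \emph{short} if it applies fewer than $H^A$ $\Lambda_2$-steps to its lamp. Suppose that the walk is at the starting point of a sojourn. At the next step it makes a $\Lambda_2$-step with probability $3/8$, and it leaves for the last time in this sojourn with probability $\frac18\cdot\frac2\ell$. So the successive sojourns of a lamp are short independently, each with probability at most $H^A/\ell$. Three of the first $H^3$ are short with probability at most $(H^{A+3}/\ell)^3\le\ell^{-3/2}$. With probability $1-o(1)$, therefore, \eqref{eq:few} holds and every lamp has at most two short sojourns up to time $t$.

Condition on a schedule with these properties and such that $\max_{[0,t]}\Phi\ge5H\ell$. We claim that each lamp is then within $o(1/\ell)$ of uniform.

For $1\le k\le4$, the $k$-th \emph{sweep} of a lamp is the part of the product \eqref{eq:lamp} that runs from the factor $h_i$ of its first sojourn at level $(k-1)H+1$ to that of its first sojourn at level $kH$, both included. The four sweeps are disjoint and are completed by time $t$. In each of them, the levels take every value modulo $H$. Two of them contain no short sojourn. We condition on all the $b_i$, and on all the factors outside these two sweeps. At a cost of at most $H^32^{-H}$ in total variation, we replace the factors $h_i$ of the two sweeps by independent uniform elements of $\Lambda_2$. The law of each of the two sweeps is then invariant under $\GL(R)$ on both sides.

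Let $g$ be one of these sweeps, and follow the images of a non-zero vector $v\in Z$ under its successive factors. As long as the $W$-component of the vector is zero at the factors $h_i$, these factors fix it, and the factors $b_i$ shift its non-zero block components according to the levels. One of these components eventually reaches $Z_0\subset W$. So the $W$-component is non-zero at some factor $h_i$, which replaces it by a uniform non-zero vector of $W$. The $R$-component is then zero with probability at most $2^{-M}$. The factors $b_i$ preserve the $R$-component, so the same argument applies at every later factor $h_i$. Hence $\bbP(gv\in Z)\le H^32^{-M}$.

The transpose $g^{\mathsf T}$ is a product of the same form, with the levels in reverse order, so it satisfies the same bound. Now $g$ is transverse if and only if neither $g$ nor $g^{\mathsf T}$ maps a non-zero vector of $Z$ into $Z$. By a union bound, $g$ is transverse except with probability at most $2^{m+1}H^32^{-M}\le2^{-m}$. By Lemma \ref{lem:transverse}, the lamp is within
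\[
H^32^{-H}+2\cdot2^{-m}+2^{-m^2}=o(1/\ell)
\]
of uniform, which proves the claim.

The lamps are independent given the schedule. We may thus replace them by uniform lamps independent of the position, at a total cost of at most $\bbP(\max_{[0,t]}\Phi<5H\ell)+o(1)$. Finally, $\Phi_t\bmod\ell$ is within $o(1)$ of uniform, since $t/\ell^2\to\infty$. Donsker's theorem gives the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
The two limits in Proposition \ref{prop:linearTV} lie in $(0,1)$. They tend to $1$ as $s\to0$ and to $0$ as $s\to\infty$. So $\tmix\asymp H^2\ell^2\asymp H^{4A+14}$, and there is no pre-cutoff, by the argument used for Theorem \ref{thm:main}. By Proposition \ref{prop:lineargap}, $\trel\le C\tmix/H^2$. The theorem follows for any $c<1/(2A+7)$ and all large $H$.
\end{proof}

\begin{thebibliography}{OTTT25}
\bibitem[AD86]{AD86} D. Aldous and P. Diaconis. Shuffling cards and stopping times. \emph{Amer. Math. Monthly} 93, 1986.
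\bibitem[BD97]{BD97} R. Bubley and M. Dyer. Path coupling: a technique for proving rapid mixing in Markov chains. \emph{FOCS}, 1997.
\bibitem[BHP17]{BHP17} R. Basu, J. Hermon and Y. Peres. Characterization of cutoff for reversible Markov chains. \emph{Ann. Probab.} 45, 2017.
\bibitem[BHS26]{BHS26} G. Blachar, J. Hermon and J. Salez. Cutoff on abelian groups. arXiv:2611.23180.
\bibitem[BNP08]{BNP08} L. Babai, N. Nikolov and L. Pyber. Product growth and mixing in finite groups. \emph{SODA}, 2008.
\bibitem[B\c{S}19]{BS19} N. Berestycki and B. \c{S}eng\"ul. Cutoff for conjugacy-invariant random walks on the permutation group. \emph{Probab. Theory Related Fields} 173, 2019.
\bibitem[CS08]{CS08} G.-Y. Chen and L. Saloff-Coste. The cutoff phenomenon for ergodic Markov processes. \emph{Electron. J. Probab.} 13, 2008.
\bibitem[Cub26]{Cub26} Symmetric groups as cubic expanders. Preprint, arXiv:2612.47259.
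\bibitem[Dia96]{Dia96} P. Diaconis. The cutoff phenomenon in finite Markov chains. \emph{Proc. Natl. Acad. Sci. USA} 93, 1996.
\bibitem[DLP10]{DLP10} J. Ding, E. Lubetzky and Y. Peres. Total variation cutoff in birth-and-death chains. \emph{Probab. Theory Related Fields} 146, 2010.
\bibitem[DS81]{DS81} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57, 1981.
\bibitem[DSC93]{DSC93} P. Diaconis and L. Saloff-Coste. Comparison techniques for random walk on finite groups. \emph{Ann. Probab.} 21, 1993.
\bibitem[Gow08]{Gow08} W. T. Gowers. Quasirandom groups. \emph{Combin. Probab. Comput.} 17, 2008.
\bibitem[HHS26]{HHS26} J. Hermon, X. Huang and J. Salez. Cutoff for random walks on nilpotent groups. arXiv:2610.35561.
\bibitem[HK24]{HK} J. Hermon and G. Kozma. Sensitivity of mixing times of Cayley graphs. \emph{Canad. J. Math.}, 2024.
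\bibitem[Kas07]{Kas07} M. Kassabov. Symmetric groups and expander graphs. \emph{Invent. Math.} 170, 2007.
\bibitem[KV83]{KV83} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \emph{Ann. Probab.} 11, 1983.
\bibitem[LP16]{LP16} E. Lubetzky and Y. Peres. Cutoff on all Ramanujan graphs. \emph{Geom. Funct. Anal.} 26, 2016.
\bibitem[LP17]{LP17} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. Amer. Math. Soc., 2017.
\bibitem[LS74]{LS74} V. Landazuri and G. M. Seitz. On the minimal degrees of projective representations of the finite Chevalley groups. \emph{J. Algebra} 32, 1974.
\bibitem[LS11]{LS11} E. Lubetzky and A. Sly. Explicit expanders with cutoff phenomena. \emph{Electron. J. Probab.} 16, 2011.
\bibitem[NN59]{NN59} B. H. Neumann and H. Neumann. Embedding theorems for groups. \emph{J. London Math. Soc.} 34, 1959.
\bibitem[Ore51]{Ore51} O. Ore. Some remarks on commutators. \emph{Proc. Amer. Math. Soc.} 2, 1951.
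\bibitem[OTTT25]{OTTT25} S. Olesker-Taylor, L. Teyssier and P. Th\'evenin. Sharp character bounds and cutoff for symmetric groups. arXiv:2503.12735.
\bibitem[Per04]{Per04} Y. Peres. American Institute of Mathematics workshop \emph{Sharp thresholds for mixing times}, Palo Alto, 2004.
\bibitem[PR04]{PR04} Y. Peres and D. Revelle. Mixing times for random walks on finite lamplighter groups. \emph{Electron. J. Probab.} 9, 2004.
\bibitem[Sal24]{Sal24} J. Salez. Cutoff for non-negatively curved Markov chains. \emph{J. Eur. Math. Soc.} 26, 2024.
\bibitem[Tey26]{Tey26} L. Teyssier. Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770.
\bibitem[Zhu26]{Zhu26} H. Zhu. Cutoff for random Cayley graphs of finite groups. arXiv:2610.41347.
\end{thebibliography}

\end{document}
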